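# Braided symmetric powers in higher rank

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\mathfrak g$ be a complex semisimple Lie algebra and $V$ a finite-dimensional type 1 module over $U=U_q(\mathfrak g)$, with $q$ an indeterminate. Let $\Lambda_q^2V\subset V\otimes V$ be the sum of the eigenspaces of the braiding with eigenvalues of the form $-q^r$. The braided symmetric algebra of Berenstein and Zwicknagl [BZ] is
$$S_q(V)=T(V)/\langle\Lambda_q^2V\rangle=\bigoplus_n S_q^nV .$$
Its classical limit $\bar S$ is a quotient of the *Poisson closure* $A$ of $S(\bar V)$, where $\bar V$ is the classical limit of $V$ (see §2).

### Previous results

Zwicknagl [Z2], extending the case $n=3$ from [BZ], proved that for $\mathfrak g=\mathfrak{sl}_2$ and $n\ge2$,
$$S_q^nV_\ell\cong\bigoplus_i V_{n\ell-4i},\qquad 0\le 4i\le n\ell,\quad\text{and } 2i<\ell\text{ if $\ell$ is odd.}\tag{1}$$
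He also classified the flat simple modules, those with $\bar S=S(\bar V)$ [Z1]. There are finitely many for each $\mathfrak g$. Chirvasitu and Tucker-Simmons [CT] showed that the difference of the braided symmetric and exterior cubes always has its classical character. Hu and Zhang [HZ] decomposed $S_q(V)$ for the 7-dimensional module of $G_2$. I know of no other non-flat simple module for which the decomposition was known in all large degrees.

The paper [Z2] also conjectures that $\bar S\cong A$ for every $V$ (§4.1 there), and that $S_q(V_{2k\omega_1})$ for $\mathfrak{sl}_N$ is described by a Veronese subalgebra of $S_q(V_{2\omega_1})$ (end of §3.2 there).

### New results

Let $\alpha_i$ be the simple roots and $(\,,)$ the invariant form defining $U$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $\mu(i)=(\mu,\alpha_i)/d_i$. A dominant weight $\lambda$ is *regular* if $\lambda(i)>0$ for all $i$.

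For $V=\bigoplus_sV_{\lambda_s}$, let $R$ be the commutative $\mathbb C$-algebra with generators

- $z_s$, of degree $1$ and weight $\lambda_s$;
- $t_{ij}=t_{ji}$, of degree $0$ and weight $-\alpha_i-\alpha_j$;

and the monomial relations

- **(R1)** $z_st_{ij}=0$ if $(\alpha_i-\alpha_j,\lambda_s)\ne0$;
- **(R2)** $t_{ij}t_{kl}=0$ if $(\alpha_i-\alpha_j,\alpha_k+\alpha_l)\neq0$;
- **(R3)** $z_st_{ii}^{(\lambda_s(i)+1)/2}=0$ if $\lambda_s(i)$ is odd.

**Theorem A.** *Let $\mathfrak g$ be any semisimple Lie algebra, and suppose all $\lambda_s$ are regular.*

*(a) For all sufficiently large $n$,*
$$S_q^nV\cong\bigoplus_r V_{\operatorname{wt}(r)},$$
*where $r$ runs over the nonzero monomials of $R$ of degree $n$ and dominant weight. For such $n$, the map $A_n\to\bar S_n$ is an isomorphism.*

*(b) Let $V=V_\lambda$ be simple and let $\gamma$ be a sum of simple roots. For every $n>\operatorname{ht}\gamma$, the multiplicity of the highest weight $n\lambda-\gamma$ in $S^n_qV$ is the number of nonzero monomials of degree $n$ with that weight.*

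For example, if $\lambda$ is regular and the numbers $(\lambda,\alpha_i)$ are distinct, then for large $n$
$$S_q^nV_\lambda\cong\bigoplus V_{n\lambda-2\sum_i k_i\alpha_i}.$$
The sum is over all $k_i\ge0$ such that the weight is dominant and $2k_i<\lambda(i)$ whenever $\lambda(i)$ is odd. In rank one this is formula (1). For the adjoint module of $\mathfrak{sl}_3$, Theorem A gives $\bigoplus_{k=0}^nV_{k\rho}$. It also covers every $U_q(\mathfrak{sl}_2)$-module without trivial summands.

The second theorem treats a family of singular weights and proves the Veronese conjecture in large degree.

**Theorem B.** *Let $\mathfrak g=\mathfrak{sl}_N$, $\ell\ge2$ and $V=V_{\ell\omega_1}$. For all sufficiently large $n$ we have $A_n\cong\bar S_n$ and*
$$S_q^nV\cong\bigoplus_\nu V_{(n\ell-|\nu|,\,\nu_1,\dots,\nu_{N-1})}.$$
*Here $\nu$ runs over the partitions with at most $N-1$ parts, all even, such that $n\ell-|\nu|\ge\nu_1$, and $\nu_1<\ell$ if $\ell$ is odd. For $\ell=2k$ there is a homomorphism of module algebras*
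$$S_q(V_{2k\omega_1})\to\bigoplus_nS_q^{kn}V_{2\omega_1}$$
*which is bijective in all large degrees.*

Thus the Poisson closure conjecture holds in large degree for all these modules. As stated, however, it is false.

**Theorem C.** *Let $\mathfrak g=\mathfrak{sl}_8$ and $V=V_\lambda$, where $(\lambda(1),\lambda(3),\lambda(5),\lambda(7))=(1,7,5,5)$. The highest weight $3\lambda-\alpha_1-\alpha_3-\alpha_5-\alpha_7$ occurs once in $A_3$ and does not occur in $S_q^3V$. The algebras $A$ and $\bar S$ are not isomorphic.*

Unlike (1), the formula in Theorem A(a) cannot hold for all $n\ge2$. For $\mathfrak{sl}_2\times\mathfrak{sl}_2$ and distinct $a,b>0$, the module $S^2_q(V_a\boxtimes V_b)$ contains $V_{2a-2}\boxtimes V_{2b-2}$, although $zt_{12}=0$. I do not determine the best threshold for $n$, and I do not treat general singular weights.

### Method

The lower bound comes from an algebra map from $S_q(V)$ to a scalar extension of $R$. Its construction adapts Letzter's coideal generators [Le] and the quasi $K$-matrix of Bao–Wang [BW] and Balagović–Kolb [BK] to parameters in $R$, which may be nilpotent. The upper bound comes from the local structure theorem [BLV], applied to $A$. For related geometry, see De Concini–Procesi [DP] on complete symmetric varieties and Hivert [Hi], who cuts these out by the invariant 3-form in the maximal rank case.

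## 2. Conventions

We work over the field $\Bbbk$ obtained from $\mathbb C(q)$ by adjoining a suitable root of $q$. This does not affect multiplicities. As in [BZ],
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q^{d_i}-q^{-d_i}},$$
and $K_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)}$. All $U$-modules below have finite-dimensional weight spaces and weights bounded above. Their braiding $\beta$ is a natural module map, and
$$\beta(u\otimes v)=q^{(\mu,\lambda)}v\otimes u\tag2$$
if $u$ has weight $\mu$ and $v$ is a highest weight vector of weight $\lambda$. Let $\sigma$ be the involution of $V\otimes V$ equal to $\pm1$ on the eigenspaces of $\beta$ with eigenvalues $\pm q^r$.

Let $v_s\in V_{\lambda_s}$ be highest weight vectors, $\mathcal O\subset\Bbbk$ the local ring at $q=1$, and $V_{\mathcal O}$ the $\mathcal O$-span of all $F_{i_1}\cdots F_{i_p}v_s$. Its reduction at $q=1$ is the $\mathfrak g$-module $\bar V$. Write $x_s$ for the image of $v_s$, and $e_i,f_i$ for the Chevalley generators of $\mathfrak g$.

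The algebra $\bar S$ is the reduction of the $\mathcal O$-subalgebra of $S_q(V)$ generated by $V_{\mathcal O}$. It has the same graded character as $S_q(V)$.

Let $y_a,y^a$ be dual bases of $\mathfrak g$. The Poisson closure is $A=S(\bar V)/J$, where $J$ is generated by the cubics
$$\sum_{a,b,c}([y^a,y^b],y^c)\,(y_au)(y_bv)(y_cw),\qquad u,v,w\in\bar V.\tag3$$
These are alternating in $u,v,w$. Up to a nonzero constant they are the Jacobiators of the $r$-matrix bracket. We use the following result of [BZ, §2.2], recalled in [Z2, §§2.3 and 3.1]:

> The identity of $\bar V$ induces a surjection of $\mathfrak g$-module algebras $A\to\bar S$.

All these algebras are multigraded by the degrees $n_s$ in the summands of $V$. They are also graded by *depth*: a vector of weight $\lambda_s-\gamma$ in the $s$-th summand has depth $\gamma$.

We shall use one rank one computation repeatedly. Let $w$ be a highest weight vector of dominant weight $\mu$ in a $\mathfrak g$-module. Let $\eta$ be a linear map to a commutative algebra such that $\eta(f_iu)=\tau\,\eta(e_iu)$ for all $u=f_i^pw$. Since $e_if_i^pw=p(\mu(i)-p+1)f_i^{p-1}w$,
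$$\eta(f_i^{\mu(i)+1}w)=\begin{cases}0&\text{if $\mu(i)$ is even},\\ c\,\tau^{(\mu(i)+1)/2}\,\eta(w)\text{ with }c\in\mathbb C^\times&\text{if $\mu(i)$ is odd.}\end{cases}\tag4$$

## 3. Spherical functionals

In this section the $\lambda_s$ need not be regular, and $R$ may be any quotient of $\mathbb C[z_s,t_{ij}]$ by monomials in which (R1) and (R2) hold. These relations give
$$t_{ij}\,r=0\quad\text{if $r\in R$ has weight $\mu$ and }(\alpha_i-\alpha_j,\mu)\ne0.\tag5$$

A *functional* on a module $M$ means a weight-preserving linear map $\varphi:M\to\Bbbk\otimes R$. We extend it $R$-linearly to $M\otimes R$. Put $c_{ij}=(q-q^{-1})t_{ij}$ and $\tau_{ij}=c_{ij}/(q^{d_i}-q^{-d_i})$, and define
$$B_i=F_i-\sum_j\tau_{ij}K_i^{-1}E_j,\qquad B_i'=F_i-\sum_j\tau_{ij}E_jK_i .$$
Call $\varphi$ *spherical* if $\varphi\circ B_i=0$ for all $i$.

**Lemma 1.** *(a) If $\varphi,\varphi'$ are spherical, so is $\varphi\otimes\varphi':u\otimes u'\mapsto\varphi(u)\varphi'(u')$.*

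*(b) Let $M'$ be generated by a highest weight vector $v$. A spherical functional on $M\otimes M'$ is determined by its restriction to $M\otimes v$. In particular, one on $M'$ is determined by its value at $v$.*

*Proof.* We have
$$\Delta B_i=B_i\otimes K_i^{-1}+1\otimes B_i+\sum_j\tau_{ij}(1-K_i^{-1}K_j)\otimes K_i^{-1}E_j.$$
By (5), $\varphi\otimes\varphi'$ kills the image of the last sum. This proves (a).

The same formula writes $u\otimes F_iw$ as $B_i(u\otimes w)$ plus terms whose second factor has weight at least that of $w$. Induction on the weight of the second factor proves (b). ∎

**Lemma 2.** *There is a formal sum $\Upsilon=\sum_{\gamma\ge0}\Upsilon_\gamma$ with $\Upsilon_0=1$ and $B_i\Upsilon=\Upsilon B_i'$ for all $i$. Here $\Upsilon_\gamma$ is an element of $U^+_\gamma$ whose coefficients are polynomials in the $t_{ij}$ of weight $-\gamma$.*

*Proof.* On the free algebra on the $E_i$, define $r_i$ and $r_i'$ as sums over all ways of deleting one letter $E_i$ from a word. Each deletion has coefficient $q^{(\alpha_i,\delta)}$. For $r_i$, $\delta$ is the weight of the letters to the right of the deleted one. For $r_i'$, it is the weight of the letters to its left.

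We use these standard facts [Lu, 1.2.13, 3.1.6, 33.1.5]. Both maps preserve the Serre ideal. The algebra $U^+$ has a symmetric form, nondegenerate on each weight space, which after rescaling satisfies
$$(1,1)=1,\qquad (XE_i,Y)=(X,r_iY),\qquad (E_iX,Y)=(X,r_i'Y).$$
Finally,
$$XF_i-F_iX=\frac{r_i(X)K_i-K_i^{-1}r_i'(X)}{q^{d_i}-q^{-d_i}}.\tag6$$

Define $\chi(E_{i_1}\cdots E_{i_p})$ as a sum over the perfect matchings of $\{1,\dots,p\}$, with $\chi(1)=1$. The term of a matching is a product. Each pair $a<b$ contributes the factor $c_{i_ai_b}$. Each two pairs $a<b$ and $a'<b'$ with $a<a'$ contribute the further factor
$$1\ \text{ if }b<a',\qquad q^{(\alpha_{i_b},\alpha_{i_{a'}})}\ \text{ if }a'<b<b',\qquad q^{(\alpha_{i_b},\,\alpha_{i_{a'}}+\alpha_{i_{b'}})}\ \text{ if }b'<b.$$
By (R2), replacing $i_b$ by $i_a$ in the third factor does not change the term. Removing the pair that contains the first position, or the pair that contains the last, therefore gives
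$$\chi(E_iX)=\sum_jc_{ij}\chi(r_j'X),\qquad\chi(XE_i)=\sum_jc_{ij}\chi(r_jX).\tag7$$

The map $\chi$ kills every Serre element. For odd length there are no matchings. For length two the value is $c_{ij}-c_{ji}=0$. For length four the weight is $3\alpha_i+\alpha_j$ with $i\neq j$, so the value is a multiple of $t_{ij}t_{ii}$, which is zero by (R2). By (7) and induction on length, $\chi$ kills the whole Serre ideal.

Hence $\chi=(\Upsilon,\cdot)$ for a unique $\Upsilon$ of the stated form. Now (7) says
$$r_i'\Upsilon=\sum_jc_{ij}E_j\Upsilon,\qquad r_i\Upsilon=\sum_jc_{ij}\Upsilon E_j.$$
Substituting in (6) gives $B_i\Upsilon=\Upsilon B_i'$. ∎

Put $g(\mu)=\frac12(\mu+\rho,\mu+\rho)$, where $\rho$ is the half-sum of the positive roots. Let $G$ act on $M_\mu\otimes R$ by $q^{g(\mu)}$, and put $\mathcal K=\Upsilon G$. This operator commutes with module maps. It is triangular with respect to the weights of $M$, with diagonal entries $q^{g(\mu)}$.

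**Lemma 3.** *For every functional $\varphi$ and every $u\in M_\mu$,*
$$\varphi(\mathcal KB_iu)=q^{g(\mu-\alpha_i)}\varphi(B_i\Upsilon u).\tag8$$
*In particular, $\varphi\mathcal K$ is spherical if $\varphi$ is.*

*Proof.* Compare $GB_iu$ with $q^{g(\mu-\alpha_i)}B_i'u$. The coefficients of $F_iu$ agree. The exponents of $q$ in the coefficients of $\tau_{ij}E_ju$ differ by
$$g(\mu+\alpha_j)-(\alpha_i,\mu+\alpha_j)-g(\mu-\alpha_i)-(\alpha_i,\mu)=(\mu+\alpha_j,\alpha_j-\alpha_i).$$
Since $E_ju$ has weight $\mu+\alpha_j$, (5) shows that every functional takes the same value on the two vectors. Apply this to the functional $\varphi\Upsilon$ and use Lemma 2. ∎

**Lemma 4.** *If (R3) also holds, then $V$ has a spherical functional with $\varphi(v_s)=z_s$ for all $s$.*

*Proof.* Work on one summand $V_\lambda$, with $\lambda=\lambda_s$. Every weight $\mu\ne\lambda$ of $V_\lambda$ satisfies $g(\mu)<g(\lambda)$ [Hu, §13.4]. So we can define $\varphi$ recursively by $\varphi(v_s)=z_s$ and
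$$\varphi(u)=\frac{\varphi((\Upsilon-1)u)}{q^{g(\lambda)-g(\mu)}-1}\qquad\text{for $u$ of weight }\mu\ne\lambda.$$
Then $\varphi\mathcal K=q^{g(\lambda)}\varphi$, and $\varphi$ takes values in $z_s\Bbbk[t]$.

We prove $\varphi(B_iu)=0$ by downward induction on the weight $\mu$ of $u$. By (8) and the inductive hypothesis,
$$\bigl(q^{g(\lambda)}-q^{g(\mu-\alpha_i)}\bigr)\varphi(B_iu)=0.$$
The simple reflection $w_i$ satisfies $w_i\rho=\rho-\alpha_i$, so $g(\mu-\alpha_i)=g(w_i\mu)$. The scalar is therefore nonzero unless $\mu=w_i\lambda$.

If $\mu=w_i\lambda$, then $\varphi(B_iu)$ is an element of $z_s\Bbbk[t]$ of weight $\lambda-(\lambda(i)+1)\alpha_i$. It vanishes by parity if $\lambda(i)$ is even, and by (R3) if $\lambda(i)$ is odd. ∎

Let $N(M)\subset M\otimes M$ be the sum of the generalized eigenspaces of $\beta$ with eigenvalues $-q^r$. It is a submodule, and $N(V)=\Lambda^2_qV$.

**Proposition 5.** *Let $M$ be a finite direct sum of highest weight modules and $\varphi$ a spherical functional on $M$. Then $\psi=\varphi\otimes\varphi$ vanishes on $N(M)$.*

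*Proof.* Take summands $M',M''$, possibly equal, with highest weights $\lambda',\lambda''$. By Lemmas 1(b) and 3, $\varphi\mathcal K=q^{g(\lambda')}\varphi$ on $M'$.

Let $u\in M'_\mu$, and let $v$ be the highest weight vector of $M''$. Then $\Upsilon(u\otimes v)=\Upsilon u\otimes v$. Using (2), we get
$$\psi\mathcal K(u\otimes v)=q^{g(\mu+\lambda'')-g(\mu)+g(\lambda')}\varphi(u)\varphi(v)=q^{\kappa}\,\psi\beta(u\otimes v),$$
where $\kappa=g(\lambda')+g(\lambda'')-g(0)$.

Both $\psi\mathcal K$ and $\psi\beta$ are spherical, and $\kappa$ is symmetric in $\lambda',\lambda''$. By Lemma 1(b), $\psi\beta=q^{-\kappa}\psi\mathcal K$ on the $\beta$-stable module $W=M'\otimes M''+M''\otimes M'$. Since $\beta$ commutes with $\mathcal K$,
$$\psi\,P(\beta)=\psi\,P(q^{-\kappa}\mathcal K)\quad\text{on $W$, for every polynomial }P.$$

By triangularity, each weight space $W_\mu$ is killed by $P(q^{-\kappa}\mathcal K)$ for some $P$ whose roots all have the form $+q^r$. For this $P$, the operator $P(\beta)$ is invertible on $N(M)\cap W_\mu$. So $\psi$ vanishes there. ∎

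Now let $R$ be the algebra of §1. By Lemma 4 and Proposition 5, $\varphi$ extends to an algebra map $S_q(V)\to\Bbbk\otimes R$. The recursion
$$\varphi(F_iu)=\sum_j\tau_{ij}\varphi(K_i^{-1}E_ju)\tag9$$
shows that $\varphi(V_{\mathcal O})\subset\mathcal O\otimes R$. Reducing at $q=1$ gives an algebra map
$$\bar\varphi:A\twoheadrightarrow\bar S\to R$$
which preserves multidegree and weight. It satisfies
$$\bar\varphi(x_s)=z_s,\qquad \bar\varphi(f_ia)=d_i^{-1}\sum_jt_{ij}\,\bar\varphi(e_ja).\tag{10}$$
The second identity holds for $a\in\bar V$ by (9). The Leibniz rule extends it to $A$, and to the localized map $A[x_s^{-1}]\to R[z_s^{-1}]$.

## 4. The localized Poisson closure

Put $x=x_1$ and $\lambda=\lambda_1\neq 0$. Assume that $\lambda$ is regular or that $V$ is simple.

Let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be the parabolic subalgebra stabilizing $\mathbb Cx$, and let $\mathfrak u^-$ be the opposite nilradical. Identify $\mathfrak h^*$ with $\mathfrak h$ by the form, and let $h\in\mathfrak h$ correspond to $\lambda$. The operator $Dy=[y,h]$ on $\mathfrak g$ is skew, and it is diagonalizable with positive eigenvalues on $\mathfrak u^-$.

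The next lemma is a case of the local structure theorem [BLV].

**Lemma 6.** *The map $A[x^{-1}]^{\mathfrak u}\to A[x^{-1}]/(\mathfrak u^-x)$ is an $\mathfrak l$-equivariant isomorphism. The same holds with $S(\bar V)$ in place of $A$.*

*Proof.* The group $\exp\mathfrak u$ preserves $\mathfrak gx=\mathbb Cx\oplus\mathfrak u^-x$. It acts on the affine space $\{\eta\in(\mathfrak gx)^*:\eta(x)=1\}$, which has dimension $\dim\mathfrak u$.

At the point vanishing on $\mathfrak u^-x$, the differential of the orbit map is, up to sign, the nondegenerate pairing $(h,[e,y])$ between $\mathfrak u$ and $\mathfrak u^-$. Unipotent groups have closed orbits in affine varieties and have no nontrivial finite subgroups. So the action is simply transitive.

It follows that the open set $\{\eta(x)\ne0\}$ of $\bar V^*$ is the product of $\exp\mathfrak u$ with its slice $\{\eta(\mathfrak u^-x)=0\}$. Every stable closed subscheme inherits this decomposition. Taking invariants proves the lemma. ∎

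Put $C=A/(x-1,\mathfrak u^-x)$. This algebra is graded by depth, and Lemma 6 gives $A[x^{-1}]^{\mathfrak u}\cong C[x^{\pm1}]$. Let $\xi:\bar V\to C$ be the natural map. For $y,y'\in\mathfrak u^-$ put
$$b(y,y')=\xi\bigl(y'\,(D^{-1}y)\,x\bigr).$$
Write $b_{ij}=b(f_i,f_j)$ when $f_i,f_j\in\mathfrak u^-$.

**Lemma 7.** *(a) The form $b$ is symmetric. The algebra $C$ is generated by the $\xi(x_s)$ and the values of $b$ on pairs of root vectors of $\mathfrak u^-$ outside $[\mathfrak u^-,\mathfrak u^-]$.*

*(b) If $f_i\in\mathfrak u^-$ and $\lambda_s(i)$ is odd, then $\xi(x_s)\,b_{ii}^{(\lambda_s(i)+1)/2}=0$.*

*(c) If $\lambda$ is regular, then $z_s\mapsto\xi(x_s)$, $t_{ij}\mapsto b_{ij}$ defines a surjection $R/(z_1-1)\to C$.*

*Proof.* Extend $\xi$, the bracket and the form $C$-linearly. Define $\pi:\bar V\to\mathfrak g\otimes C$ by $(\pi(u),y)=\xi(yu)$. The set
$$\mathfrak k=\{\zeta\in\mathfrak g\otimes C:\xi(\zeta\bar V)=0\}=\pi(\bar V)^\perp$$
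is a Lie subalgebra over $C$. The relations (3) say exactly that
$$[\pi(u),\pi(v)]\in\mathfrak k\qquad\text{for all }u,v\in\bar V.\tag{11}$$

We have $\pi(x)=h$. For $y\in\mathfrak u^-$ and $\zeta\in\mathfrak p$, we have $\xi(\zeta yx)=(h,[\zeta,y])=(\zeta,Dy)$. Since $\mathfrak p^\perp=\mathfrak u$, it follows that
$$\pi((D^{-1}y)x)=y+\theta y,\qquad\text{where }\theta y\in\mathfrak u\otimes C\text{ and }(\theta y,y')=b(y,y').$$

(a) Let $y,y'\in\mathfrak u^-$ have $D$-eigenvalues $p,p'>0$. The equation $\xi([y,y']x)=0$ gives
$$p\,b(y,y')=p'\,b(y',y).$$
By (11) with $v=x$, we have $D(y+\theta y)\in\mathfrak k$. Pairing this element with $y'+\theta y'$ gives
$$p\,b(y',y)=p'\,b(y,y').$$
Together these show that $b$ is symmetric and that $(p-p')b(y,y')=0$. Hence $D\theta=-\theta D$. Since $D$ is invertible on $\mathfrak u^-$, we obtain
$$y-\theta y\in\mathfrak k\qquad\text{for all }y\in\mathfrak u^-.\tag{12}$$

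Thus $\xi(yu)=\xi((\theta y)u)$. Our assumption on $V$ gives $\bar V=\sum_s\mathbb Cx_s+\mathfrak u^-\bar V$. By induction on depth, $C$ is generated by the $\xi(x_s)$ and the subalgebra $C'$ generated by the values of $b$.

Next, $([y-\theta y,\,y'-\theta y'],\,y''+\theta y'')=0$ because $\mathfrak k$ is a subalgebra. Let $C'_+$ be the part of $C'$ of positive depth. Modulo $(C'_+)^2$ the equation reads
$$b(y'',[y,y'])\equiv b(y,[y',y''])+b(y',[y'',y]).$$
This congruence and its cyclic permutations force all three terms into $(C'_+)^2$. Induction on depth now proves (a).

(b) Among the positive root vectors, only $e_i$ can act nontrivially on $u=f_i^px_s$. Since $(e_i,f_i)=1/d_i$, (12) gives $\xi(f_iu)=d_ib_{ii}\,\xi(e_iu)$. Apply (4) and use $f_i^{\lambda_s(i)+1}x_s=0$.

(c) By (11) and (12), both $[f_i+\theta f_i,f_j+\theta f_j]$ and $[f_i-\theta f_i,f_j-\theta f_j]$ lie in $\mathfrak k$. So does half their difference,
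$$\zeta=[f_i,\theta f_j]+[\theta f_i,f_j]\in(\mathfrak h\oplus\mathfrak u)\otimes C.$$
Pairing $\zeta$ with the elements $y+\theta y$ shows that its $\mathfrak u$-component is zero. Its $\mathfrak h$-component is $b_{ij}(\alpha_j-\alpha_i)$. Therefore
$$(\alpha_i-\alpha_j,\mu)\,b_{ij}\,\xi(u)=0\qquad\text{for all }u\in\bar V_\mu.$$
Taking $u=x_s$ gives (R1). Taking $u=f_kf_lx$, for which $\xi(u)=(\lambda,\alpha_l)b_{kl}$, and using (R1) for $s=1$, gives (R2). Part (b) gives (R3), and part (a) gives surjectivity. ∎

**Proposition 8.** *If $\lambda$ is regular, then $\bar\varphi$ maps the algebra $H=A[x^{-1}]^{\mathfrak u}$ spanned by the highest weight vectors isomorphically onto $R[z_1^{-1}]$.*

*Proof.* It suffices to treat the part $H_0$ with $n_1=0$. Consider the composite
$$R/(z_1-1)\twoheadrightarrow C\cong H_0\xrightarrow{\ \bar\varphi\ }R/(z_1-1).$$
It fixes each $z_s$. By (10),
$$\bar\varphi(f_ix)=0,\qquad\bar\varphi(f_if_jx)=\frac{(\lambda,\alpha_j)}{d_id_j}\,z_1t_{ij}.$$
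The second expression is symmetric in $i,j$ by (R1). So $\bar\varphi(yx)=0$ for all negative root vectors $y$ of height at most two.

The element of $H_0$ corresponding to $b_{ij}$ has depth $\alpha_i+\alpha_j$. It therefore differs from $(f_if_jx)/((\lambda,\alpha_j)x)$ by an element of the ideal generated by these vectors $yx$. So the composite sends $t_{ij}$ to $t_{ij}/(d_id_j)$.

The composite is thus an automorphism. Since the first map is surjective, both maps are isomorphisms. ∎

**Lemma 9.** *For all sufficiently large $n_1$, uniformly in the other degrees, the map $A\to A[x^{-1}]$ is injective in degree $n_1$, and its image contains every finite-dimensional $\mathfrak g$-submodule of that degree.*

*Proof.* Grade $A$ by $n_1$ alone, and let $\mathfrak m$ be the ideal generated by the first summand $\bar V_\lambda$. A $\mathfrak g$-stable ideal of $A$ is stable under the simply connected group of $\mathfrak g$, and so is its radical. Hence, if it contains a power of $x$, it contains a power of $\mathfrak m$.

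The kernel of $A\to A[x^{-1}]$ is a finitely generated $\mathfrak g$-stable ideal. Its annihilator is $\mathfrak g$-stable and contains a power of $x$, hence a power of $\mathfrak m$. So the kernel vanishes for large $n_1$.

Let $A'$ be the image of $A$, and let $W\subset A[x^{-1}]$ be a finite-dimensional submodule. The ideal $\{a\in A:aW\subset A'\}$ is $\mathfrak g$-stable and contains a power of $x$. So $W$ maps into
$$H^0_{\mathfrak m}(A[x^{-1}]/A')\cong H^1_{\mathfrak m}(A').$$
The isomorphism holds because $x\in\mathfrak m$ acts invertibly on $A[x^{-1}]$.

Local cohomology of a finitely generated graded module over a Noetherian graded ring, supported in the irrelevant ideal, vanishes in all large degrees (Serre; see [BS, §16.1]). So $W\subset A'$ when its degree $n_1$ is large. ∎

## 5. Proof of Theorem A

(a) Fix a multidegree $(n_s)$ with large sum $n$, and renumber the summands so that $n_1$ is largest.

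By Lemma 9 and Proposition 8, $\bar\varphi$ is injective on the span of the highest weight vectors of $A$ in this multidegree. Since $\bar\varphi$ factors through $\bar S$, the surjection $A\to\bar S$ is bijective in this multidegree. Highest weights of $A$ are dominant. It remains to show that every nonzero monomial $r$ of this multidegree and of dominant weight $\mu$ comes from a highest weight vector of $A$.

The monomial $r$ stays nonzero in $R[z_1^{-1}]$, because $z_1$ divides $r$ and occurs at most linearly in each relation. Let $a\in H$ satisfy $\bar\varphi(a)=r$. By Lemma 9, it suffices to show that $a$ generates a finite-dimensional module, that is, $f_i^{\mu(i)+1}a=0$ for all $i$.

The vector $f_i^{\mu(i)+1}a$ lies in $H$. Suppose it is nonzero. By Proposition 8, (10) and (4), the integer $\mu(i)$ is odd and
$$t_{ii}^{(\mu(i)+1)/2}\,r\ne0.\tag{13}$$

By (R2), each factor $t_{kl}$ of $r$ then satisfies $(\alpha_k,\alpha_i)=(\alpha_l,\alpha_i)$. Either $k=l=i$, and the factor contributes $-4$ to $\mu(i)$, or $k,l\ne i$, and it contributes a nonnegative even integer. Let $p$ be the exponent of $t_{ii}$ in $r$. Then $\sum_sn_s\lambda_s(i)$ is odd and at most $\mu(i)+4p$.

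In particular, some $z_{s'}$ dividing $r$ has $\lambda_{s'}(i)$ odd. By (R3) and (13), $\mu(i)+2p<\lambda_{s'}(i)$. Hence
$$n\le\sum_sn_s\lambda_s(i)\le\mu(i)+4p<2\lambda_{s'}(i),$$
which is false for large $n$. This proves (a).

(b) Write $[\gamma]$ for the part of depth $\gamma$, and let $n>\operatorname{ht}\gamma$. A monomial in a weight basis of $\bar V$ whose degree exceeds the height of its depth is divisible by $x$. So multiplication by $x$ is a bijection $S^n\bar V[\gamma]\to S^{n+1}\bar V[\gamma]$.

The cubics (3) come from $\Lambda^3\bar V$, so their depths have height at least two. Hence $J_{n+1}[\gamma]$ is spanned by such cubics times monomials of degree $n-2$ and height at most $\operatorname{ht}\gamma-2$. These monomials are divisible by $x$, so $J_{n+1}[\gamma]=xJ_n[\gamma]$.

It follows that $A_n[\gamma]\cong A[x^{-1}]_n[\gamma]$, and likewise for each $\gamma-\alpha_i$. The two spaces therefore have the same highest weight vectors. By Proposition 8, these are counted by the monomials of $R$, and they inject into $\bar S$. ∎

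## 6. Proof of Theorem B

Here $\lambda=\ell\omega_1$. Write $e_{ab}$ for the matrix units. The algebra $\mathfrak u^-$ is abelian, with basis $y_r=e_{r+1,1}$ for $1\le r<N$.

We use the classical decomposition $S(S^2\mathbb C^{N-1})=\bigoplus_\nu P_\nu$ into simple $GL_{N-1}$-modules, one for each partition $\nu$ with at most $N-1$ parts, all even [Ho, §3.1]. The highest weight vector of $P_\nu$ is $\Delta_\nu=\prod_r\Delta_r^{(\nu_r-\nu_{r+1})/2}$. Here $\Delta_r$ is the leading principal $r\times r$ minor of the generic symmetric matrix $X$.

**Upper bound.** By Lemma 6, there is a highest weight vector $a_{\nu,n}\in S(\bar V)[x^{-1}]$ congruent modulo $(\mathfrak u^-x)$ to $x^n\Delta_\nu$, evaluated at $X_{rs}=(y_ry_sx)/(\ell x)$. Its weight is $(n\ell-|\nu|,\nu)$.

By Lemma 7(a), $X_{rs}\mapsto b(y_r,y_s)$ is a surjection $S(S^2\mathbb C^{N-1})\to C$. Its kernel is graded and $SL_{N-1}$-stable, hence $GL_{N-1}$-stable. So the images of the $a_{\nu,n}$ span the highest weight vectors of $A[x^{-1}]_n$.

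Suppose $\ell$ is odd and $\nu_1>\ell$. By Lemma 7(b), the kernel contains $\prod_rX_{rr}^{\nu_r/2}$. This monomial occurs in $\Delta_\nu$ with coefficient $1$. Distinct monomials are orthogonal for the standard unitarily invariant inner product, so this one has a nonzero projection to $P_\nu$. Hence the kernel contains $P_\nu$.

By Lemma 9, for large $n$ the module $A_n$ is therefore contained in the classical limit of the sum in Theorem B. It remains to show that every listed summand occurs in $S_q^nV$.

**A functional.** Apply §3 with $R=\mathbb C[z,t_1,\dots,t_{N-1}]$, where $t_{ii}=t_i$ and $t_{ij}=0$ for $i\neq j$.

We first claim that the Verma module of any integral highest weight $\lambda'$ has a spherical functional with $\varphi(v)=z$, where $z$ is given weight $\lambda'$. The recursion (9) defines $\varphi(Yv)/z$ for $Y$ in the free algebra on the $F_i$. The values are Laurent polynomials in the $q^{\lambda'(i)}$, with coefficients in $\Bbbk[t]$. When all $\lambda'(i)$ are even and nonnegative, (R3) is vacuous, so Lemma 4 shows that these values vanish on the Serre ideal. They therefore vanish on it identically, which proves the claim.

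Take $\lambda'=\ell\omega_1$. For $i\ge2$, the vector $F_iv$ is a highest weight vector killed by $\varphi$. By Lemma 1(b), $\varphi$ descends to the quotient $M$ by the submodule that these vectors generate.

This $M$ is the parabolic Verma module. Over the quantum Levi subalgebra it is $\bigoplus_{p\ge0}M^p$, where $M^p$ is simple of $\mathfrak{gl}_{N-1}$-highest weight $(p,0,\dots,0)$. Moreover $V=M/\bigoplus_{p>\ell}M^p$. Identify $V$ with $\bigoplus_{p\le\ell}M^p$ as a Levi module, and restrict $\varphi$ to it.

At $q=1$, the functional on $M$ is annihilated by all $f_i-t_ie_i$. It is therefore annihilated by their iterated brackets $y_r-t_1\cdots t_r\,e_{1,r+1}$. Thus
$$\bar\varphi(y_rx)=0,\qquad\bar\varphi(y_ry_sx)=\delta_{rs}\,\ell\,z\,t_1\cdots t_r.$$
Since $\ell\ge2$, these are values on $\bar V$. The resulting algebra map $S(\bar V)[x^{-1}]\to R[z^{-1}]$ sends $X$ to a diagonal matrix with nonzero entries. Hence
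$$\bar\varphi(a_{\nu,n})\ne0\qquad\text{for all }\nu,n.\tag{14}$$

**Even $\ell$.** By uniqueness, $\varphi$ is the functional of Lemma 4, so $\bar\varphi$ factors through $\bar S$.

Let $\mu=(n\ell-|\nu|,\nu)$ be dominant. All $\mu(i)$ are even. All highest weights of $A[x^{-1}]_n$ are congruent to $n\lambda$ modulo twice the root lattice. So $f_i^{\mu(i)+1}a_{\nu,n}$, which is killed by every $e_j$, is zero in $A[x^{-1}]$.

By Lemma 9, the image of $a_{\nu,n}$ lies in $A_n$ for large $n$, uniformly in $\nu$. By (14), it survives in $\bar S_n$.

**Odd $\ell$.** Only finitely many $\nu$ have $\nu_1<\ell$. Since $a_{\nu,n+1}=xa_{\nu,n}$, all the corresponding $a_{\nu,n}$ lie in $S^n\bar V$ for large $n$.

View one of them as a symmetric tensor, and lift it to a highest weight vector $w\in V_{\mathcal O}^{\otimes n}$. This is possible because the highest weight vectors of a given weight form a saturated $\mathcal O$-submodule whose rank is the classical multiplicity. By (14), $\varphi^{\otimes n}(w)\ne0$.

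Suppose $w$ maps to zero in $S_q^nV$. Since $N(M)$ maps onto $\Lambda_q^2V$, the vector $w$ is the image of some element
$$\tilde w\in\sum_jM^{\otimes j}\otimes N(M)\otimes M^{\otimes(n-2-j)}.$$
This submodule is semisimple over the Levi subalgebra, so we may take $\tilde w$ in its isotypic component of type $\nu$.

By Pieri's rule, that type does not occur in $M^{p_1}\otimes\dots\otimes M^{p_n}$ if some $p_j>\nu_1$. As $\nu_1<\ell$, we get $\tilde w=w$ under our identification. But $\varphi^{\otimes n}(\tilde w)=0$ by Proposition 5, a contradiction.

In both cases the lower and upper bounds agree. This proves the decomposition and the isomorphism $A_n\cong\bar S_n$.

**The Veronese map.** The module $V_{2\omega_1}$ is flat [Z1], so its algebra $\bar S=A=S(\bar V)$ embeds in $A[x^{-1}]$. By (14), $\varphi$ kills no nonzero submodule of any $S_q^pV_{2\omega_1}$.

The inclusion $V_{2k\omega_1}\subset V_{2\omega_1}^{\otimes k}$ gives a map of module algebras $T(V_{2k\omega_1})\to\bigoplus_nS_q^{kn}V_{2\omega_1}$. By Lemma 1, the restriction of $\varphi^{\otimes k}$ to $V_{2k\omega_1}$ is the spherical functional of that module, with $z$ replaced by $z^k$. By Proposition 5, the image of $\Lambda_q^2V_{2k\omega_1}$ is a submodule killed by $\varphi$, so it is zero.

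The map therefore factors through $S_q(V_{2k\omega_1})$. In large degree it is injective, since by (14) the functional is nonzero on every highest weight vector of the source. It is then bijective, since both sides contain each even partition of $2kn$ with at most $N$ parts exactly once, and nothing else. ∎

## 7. Proof of Theorem C

The roots $\alpha_1,\alpha_3,\alpha_5,\alpha_7$ give four commuting copies of $\mathfrak{sl}_2$. Under their quantum groups, the highest weight vector of $V$ generates $V_1\boxtimes V_7\boxtimes V_5\boxtimes V_5$, which the other $E_j$ kill. On its tensor square, $\beta$ is a power of $q$ times the product of the four rank one braidings. So $\sigma$ is the product of the four rank one involutions.

The highest weight vectors of the stated weight in $V^{\otimes3}$ therefore form the space
$$Q=Q_1\otimes Q_7\otimes Q_5\otimes Q_5,$$
where $Q_a$ is the plane of highest weight vectors of weight $3a-2$ in $V_a^{\otimes3}$. The involutions $\sigma_{12}$ and $\sigma_{23}$ act factorwise.

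**The quantum multiplicity.** In $V_a^{\otimes 2}$, the involution $\sigma$ fixes $v\otimes v$ and $q^{-a}Fv\otimes v+v\otimes Fv$. It negates $w=q^aFv\otimes v-v\otimes Fv$. In the basis $w\otimes v,\ v\otimes w$ of $Q_a$, this gives
$$\sigma_{12}=\begin{pmatrix}-1&\kappa_a\\0&1\end{pmatrix},\qquad\sigma_{23}=\begin{pmatrix}1&0\\\kappa_a&-1\end{pmatrix},\qquad\kappa_a=\frac2{q^a+q^{-a}}.$$
Their product has determinant $1$ and trace $\kappa_a^2-2$. For real $q>1$, its eigenvalues are $-\exp(\pm\sqrt{-1}\,\delta_a)$, where $\delta_a=2\arcsin(\kappa_a/2)$. The eigenvalues of $\sigma_{12}\sigma_{23}$ on $Q$ are thus
$$\exp\bigl(\sqrt{-1}\,(\pm\delta_1\pm\delta_7\pm\delta_5\pm\delta_5)\bigr).$$

As $q\to\infty$ we have $\delta_a\sim2q^{-a}$. For large $q$ the term $\delta_1$ dominates, so each of these angles is small and nonzero. Hence $\det(\sigma_{12}\sigma_{23}-1)$ on $Q$ is a nonzero rational function of $q$. The multiplicity space in $S_q^3V$ is
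$$Q\big/\bigl((\sigma_{12}-1)Q+(\sigma_{23}-1)Q\bigr),$$
on which $\sigma_{12}\sigma_{23}-1$ induces zero. So this space is zero.

**The classical multiplicity.** Let $\Omega=\sum_ay_a\otimes y^a$ and $\Phi=[\Omega_{12},\Omega_{23}]$. Up to sign, $\Phi$ is the alternating tensor in (3). Identifying $S^3\bar V$ with the symmetric tensors, we have $J_3=\Phi(\Lambda^3\bar V)$. On the classical space $\bar Q$, the operator $\Phi$ is the sum of the four corresponding rank one operators.

On the two top weight spaces of $\bar V_a^{\otimes2}$, the operator $\Omega$ is $a$ times the flip plus the scalar $a(a-2)/2$. So on $\bar Q_a$ we have $\Phi=a^2(c-c^{-1})$, where $c$ is a 3-cycle. The plane $\bar Q_a$ is the standard representation of $S_3$. Thus $c$ has eigenvalues $\zeta^{\pm1}$, with $\zeta$ a primitive cube root of unity, and a transposition exchanges the two eigenlines.

The $c$-fixed part of $\bar Q$ has a basis of six products of eigenvectors. They are indexed by the sign vectors $\varepsilon\in\{\pm1\}^4$ with sum zero. A transposition exchanges the lines $\varepsilon$ and $-\varepsilon$. So each of the three pairs $\pm\varepsilon$ contributes one symmetric and one alternating tensor.

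On the line $\varepsilon$, the operator $\Phi$ acts by
$$(\zeta-\zeta^{-1})(\varepsilon_1+49\varepsilon_2+25\varepsilon_3+25\varepsilon_4).$$
This vanishes exactly for the pair $\pm(1,1,-1,-1)$. So $\Phi$ maps the three-dimensional alternating part of $\bar Q$ to the three-dimensional symmetric part with rank two. The multiplicity in $A_3$ is one.

Thus $\bar S$ is a proper quotient of $A$. A Noetherian ring is not isomorphic to a proper quotient of itself, so $\bar S\not\cong A$. ∎
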